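\documentclass[aps,prl,preprint,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\G}{\langle G\rangle}

\begin{document}

\title{Exact Conditions for Optimal Flow in Small-World Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a $d$-dimensional lattice of $N$ nodes, each of which receives
a link of length $r$ with probability $\propto r^{-\alpha}$ and
conductance $r^{-\delta}$. Simulations [Oliveira {\it et al.}, Phys.\
Rev.\ Lett.\ 112, 148701 (2014)] suggested that the mean two-point
conductance $\G$ is largest at the navigation exponent $\alpha=d$ over
a broad range of $\delta$, and that $\G\propto(\log N)^{-2.17}$ for
$d=\alpha=\delta=1$. Here we treat the model rigorously. For
$0<\delta<2$, the optimal exponent tends to $d$ if and only if
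$d=\delta=1$. At that point
$\G=\pi^2/\{2\ln N\,[\ln N-\ln\ln N+O(1)]\}$, and a stronger form of
optimality holds: no placement of $N$ links, random or designed, is
better at leading order. We find the best conductance over all
placements to second order. We also determine the size dependence of
$\G$, logarithms included, throughout the small-world regime of the
ring and for all $\alpha$ in two dimensions. It includes a phase in
which averaging the link conductances gives the wrong exponent.
\end{abstract}

\maketitle

When differences of a potential drive a conserved quantity through a
network, the steady state solves a linear system whose matrix is the
graph Laplacian. Electrical conduction, seepage in porous media and
diffusion are all of this kind~\cite{Kirkpatrick,LP}. In each case, the
effective conductance between two nodes measures how well the network
carries the flow.

A few random links suffice to shrink the distances in a
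lattice~\cite{WS}, but their usefulness depends on how their lengths are
distributed. For a link probability decaying as $r^{-\alpha}$,
Kleinberg showed that a traveler with local information finds short
routes only when $\alpha$ equals the dimension $d$~\cite{Kleinberg}.
Under a constraint on the total link length, the optimum was found to
move to $d+1$~\cite{Li}.

Flow has been studied mostly for links of equal conductance. Kozma,
Hastings and Korniss obtained a phase diagram for that case by
self-consistent perturbation theory~\cite{Kozma}. For the related model
of long-range percolation, Berger proved transience when
$d<\alpha<2d$~\cite{Berger}, and Ding, Fan and Huang proved power-law
growth of the resistance at $d=1$, $\alpha=2$~\cite{DFH}. Conductances
$r^{-\delta}$ were considered by Korniss {\it et al.}, whose mean-field
argument gives a resistance $N^{\delta/2}$ for $\alpha=0$ and
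$\delta<1$~\cite{Korniss}. Oliveira, Morais, Moreira and Andrade varied
both exponents numerically~\cite{OMMA}. They reported the optimum
$\alpha_{opt}=1$ on the ring for $0.2\le\delta<1.8$ and proposed
$\alpha_{opt}=d$ in general. For Pouillet's law, $\delta=1$, they fitted
$\G\propto(\log N)^{-\gamma}$ on the ring at $\alpha=1$, with
$\gamma=2.17\pm0.02$.

This leaves open whether flow and navigation share an optimum in large
systems, and whether a power law is the best choice of links at all.
Here we settle the first question for all $d$ and $0<\delta<2$, and the
second at the only point where the two optima agree. The substrate is
the periodic lattice $\mathbb Z_L^d$, with $N=L^d$ nodes, unit
conductances and Manhattan distance $|z|$. Each node $x$ independently
draws an offset $\zeta_x$ and is joined to $x+\zeta_x$. The probability
of the offset $z$ and the conductance of the link are
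\[
p(z)=|z|^{-\alpha}/Z,\qquad g(z)=|z|^{-\delta},\qquad |z|\ge2,
\]
where $Z$ normalizes $p$. Repeated links act in parallel, and
$\alpha=\infty$ means that all links have length $2$. The mean $\G$ of
the effective conductance $G_{AB}$ is taken over realizations and over
pairs $A\ne B$. We write $\alpha_{opt}$ for any maximizer of $\G$ in
$[0,\infty]$ at a given size, and set $\ell=\ln N$ and
$s=\alpha+\delta$. The symbols $\lesssim$ and $\asymp$ denote one- and
two-sided bounds for large $N$, with constants independent of $N$. An
overline is an average over separations $r\ne0$.

We compare the random network with homogeneous ones. Let $[c]$ be the
lattice with an added link of conductance $c(z)$ from every $x$ to every
$x+z$. Its eigenvalues and two-point resistances are
\begin{equation}
\lambda_c(k)=\lambda_0(k)+2\sum_z c(z)(1-\cos k\cdot z),\qquad
R_c(r)=\frac2N\sum_{k\ne0}\frac{1-\cos k\cdot r}{\lambda_c(k)},
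\label{fourier}
\end{equation}
where $k\in(2\pi/L)\mathbb Z^d\cap(-\pi,\pi]^d$ and
$\lambda_0(k)=2\sum_j(1-\cos k_j)\asymp|k|^2$. A conductance never
exceeds the weighted degree, so $1/R_c\le2d+2\sum_zc(z)$ is bounded for
every $c$ used below.

Let $\rho_q(r)$ be the mean resistance at separation $r$ when each
added link is kept independently with probability $q$. Call a function
$h$ {\it admissible at level $q$} if
\[
0\le h(z)\le\frac1{g(z)^{-1}+4\rho_{q/2}(z)} .
\]
This puts a link in series with the resistance of its surroundings, as
in effective-medium and self-consistent
approximations~\cite{Kirkpatrick,Kozma}. The product of conductance and
resistance plays a similar role in spectral sparsification~\cite{SS}.
The following lemma turns the approximation into an inequality. Its
proof uses the Dirichlet and Thomson principles~\cite{LP} and a version
of the sprinkling device of percolation theory.

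\begin{lemma}\label{L1}
For any law $p$ of the offsets, if $h$ is admissible at level $q$, then
$\rho_q(r)\le R_{qph}(r)$. If $h$ is admissible at level $1$, then
\begin{equation}
\overline{1/R_{ph}}\le\G\le\overline{1/R_{pg}} .
\label{sandwich}
\end{equation}
\end{lemma}

\begin{proof}
$G_{AB}$ is the least energy of a potential with unit drop between $A$
and $B$. The minimizer for $[pg]$ has the same mean energy in the random
network as in $[pg]$, which gives the upper bound. The lower bound
follows from the first claim and $\E G\ge1/\E R$.

For the first claim, let $V$ be the potential produced in $[qph]$ by a
unit current from $A$ to $B=A+r$. Define a current $I$ in the thinned
network as follows. On a lattice edge $xy$ it is $V_x-V_y$. On the link
of $x$ it is $I_x=h(\zeta_x)(V_x-V_{x+\zeta_x})$, with $I_x=0$ if the
link was discarded. Put $X_x=I_x(e_x-e_{x+\zeta_x})$, where $e_x$ is the
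indicator of $x$. Kirchhoff's law holds on average, so the divergence of
$I$ is $e_A-e_B+\sum_x(X_x-\E X_x)$.

Color the nodes $0$ or $1$ by independent fair coins. Let $\Gamma_i$ be
the lattice together with the kept links drawn by nodes of color $i$,
and let $\eta_i$ be the sum of $X_x-\E X_x$ over those nodes. Let $J_i$
be the electrical current with divergence $\eta_i$ in the network
$\Gamma_{1-i}$ of the {\it other} color. Then $I-J_0-J_1$ is a unit
current from $A$ to $B$, so its energy $\|I-J_0-J_1\|^2$ bounds $R_{AB}$
from above.

Condition on the colors and on the links of color $1-i$. This fixes
$\Gamma_{1-i}$ and the values of $I$ on it, while $J_i$ is linear in a
sum of independent centered vectors. Hence the cross term between $I$
and $J_i$ has mean zero, and the mean energies of the summands of $J_i$
add. Bound each variance by the second moment. Since $\Gamma_{1-i}$ has
the law of the network thinned with probability $q/2$, we get
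\[
\E\|J_i\|^2\le\sum_{x,z}q\,p(z)h(z)^2\rho_{q/2}(z)(V_x-V_{x+z})^2 .
\]
Using $\|J_0+J_1\|^2\le2\|J_0\|^2+2\|J_1\|^2$,
\[
\rho_q(r)\le\sum_{\rm lattice}(V_x-V_y)^2
+\sum_{x,z}q\,p\,h^2\,(g^{-1}+4\rho_{q/2})(V_x-V_{x+z})^2 .
\]
By admissibility this is at most the energy of $V$ in $[qph]$, which is
$R_{qph}(r)$.
\end{proof}

The homogeneous networks are described by a conductivity that depends on
the scale $x$,
\[
\sigma_c(x)=1+\sum_zc(z)\min(x^2,|z|^2).
\]

\begin{lemma}\label{L2}
If $0\le c\le1$ is a nonincreasing function of $|z|\ge2$, then, with
constants depending only on $d$,
\begin{equation}
\lambda_c(k)\asymp|k|^2\sigma_c(1/|k|),\qquad
R_c(r)\asymp\sum_{x=1}^{|r|}\frac{x^{1-d}}{\sigma_c(x)} .
\label{series}
\end{equation}
\end{lemma}

\begin{proof}
In a sum over a ball $|z|\le m$, $m\ge1$, one may replace
$1-\cos k\cdot z$ by $\min(1,|k|^2|z|^2)$ up to constant factors. The
upper bound holds term by term. For the lower bound, restrict the sum to
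a centered box with sides of order $m$, having at least three sites
along the direction of the largest $|k_j|$. The average of the cosine
over this box is a product of normalized Dirichlet kernels, and the
$j$th has modulus at most $1-{\rm const}\times\min(1,m^2k_j^2)$.

A nonincreasing radial weight is a positive combination of indicators
of balls, so the replacement is valid for such weights too. Extending
$c$ to $|z|=1$ by its value at $|z|=2$ changes $\lambda_c$ by only
$O(\lambda_0)$. This proves the first estimate.

Since $|k|^2\sigma_c(1/|k|)$ increases with $|k|$, we can make the same
replacement in the sum over $k$ in Eq.~(\ref{fourier}). The dyadic shell
$|k|\asymp1/x$ then contributes
$x^{2-d}\min(1,|r|^2/x^2)/\sigma_c(x)$. Because
$\sigma_c(x)\le\sigma_c(2x)\le4\sigma_c(x)$, the shells with $x>|r|$
contribute at most a constant times the one with $x\asymp|r|$. The others
give the stated sum.
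\end{proof}

Write $\sigma=\sigma_{pg}$. For fixed exponents, $d\le2$ and
$1\le x\le L$, summing powers gives
\begin{equation}
Z\,[\sigma(x)-1]\asymp
\begin{cases}
x^2L^{d-s}, & s<d,\\
x^2\ln(2L/x), & s=d,\\
x^{d+2-s}, & d<s<d+2,\\
\ln 2x, & s=d+2,\\
1, & s>d+2,
\end{cases}
\label{sigma}
\end{equation}
with $Z\asymp L^{d-\alpha}$, $\ln L$ or $1$ for $\alpha<d$, $\alpha=d$ or
$\alpha>d$. Adding links lowers resistances, so $\rho_q\le R_0$. The bare
resistance $R_0(z)$ is at most $|z|$ for $d=1$, of order $\ln2|z|$ for
$d=2$, and bounded for $d\ge3$. A constant multiple of $g$ is therefore
admissible at every level, and
\begin{equation}
\G\asymp\overline{1/R_{pg}},
\label{annealed}
\end{equation}
whenever $d=1$ and $\delta\ge1$, or $d\ge2$ and $\delta>0$.

We begin with the ring under Pouillet's law.

\begin{theorem}\label{T1}
Let $d=\delta=1$ and $\alpha=1+t/\ell$. Uniformly for bounded $t$,
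\begin{equation}
\frac1{\G}=\frac{2\ell^2}{\pi^2}\left[
\frac{\sinh^2(t/2)}{(t/2)^2}-\frac{1-e^{-t}}{t}\,\frac{\ln\ell}{\ell}
+O(\ell^{-1})\right].
\label{window}
\end{equation}
In particular $\G=\pi^2/\{2\ell\,[\ell-\ln\ell+O(1)]\}$ at $\alpha=1$, so
$\gamma=2$. Moreover, $\alpha_{opt}=1+O(\ell^{-3/2})$.
\end{theorem}

\begin{proof}
For bounded $t$ we have $|z|^{-\alpha}\asymp|z|^{-1}$,
$Z=2\ell(1-e^{-t})/t+O(1)$ and $\sigma(x)\asymp1+x/\ell$. Apply
Lemma~\ref{L1} at level $1/2$ with $g/5$. By Lemma~\ref{L2},
$\rho_{1/2}(z)\lesssim\ell\ln(1+|z|/\ell)\lesssim\sqrt{\ell|z|}$. Thus,
for a suitable constant $C$,
\[
h(z)=\max\left\{\frac1{5|z|},\ \frac1{|z|+C\sqrt{\ell|z|}}\right\}
\]
is admissible at level $1$. It satisfies $g/5\le h\le g$ and
$g-h\lesssim\ell^{1/2}|z|^{-3/2}$.

Let $c$ be either $pg$ or $ph$. Then $\lambda_c\asymp k^2+|k|/\ell$, and
for $0<k\le1/\ell$,
\begin{equation}
\lambda_c(k)=\frac{2\pi}{Z}\,k^\alpha
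\left[1+O\left(\ell^{-1}+\sqrt{k\ell}+(Nk)^{-1}\right)\right].
\label{symbol}
\end{equation}
Indeed, $\lambda_{pg}-\lambda_0$ is $4k^\alpha/Z$ times a Riemann sum of
mesh $k$ for
$\int_0^\infty v^{-1-\alpha}(1-\cos v)\,dv=\pi/2+O(1/\ell)$. The
integrand has bounded variation on $[k,\infty)$, so the discretization
error is $O(k)$. The cutoff at $|z|=N/2$ gives $O(1/Nk)$. The lattice
term $\lambda_0$ has relative size $O(k\ell)$. Finally,
\[
\lambda_{pg}-\lambda_{ph}\lesssim
\frac{\ell^{1/2}}Z\sum_z|z|^{-5/2}\min(1,k^2z^2)
\lesssim\frac kZ\sqrt{k\ell}.
\]

The two-sided bound on $\lambda_c$ allows us to invert
Eq.~(\ref{symbol}) with the same relative error. Insert the result in
$\overline{R_c}=\frac2{N-1}\sum_{k\ne0}\lambda_c^{-1}$. The error terms
and the modes $|k|>1/\ell$ contribute $O(\ell)$, so
\begin{equation}
\overline{R_c}=\frac Z{\pi^2}
\left[\int_{1/N}^{1/\ell}\frac{dk}{k^\alpha}+O(1)\right]
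=\frac Z{\pi^2}\left[\ell\,\frac{e^t-1}t-\ln\ell+O(1)\right].
\label{meanR}
\end{equation}
This equals the right side of Eq.~(\ref{window}).

By Parseval's identity, the variance of $R_c(r)$ over $r$ is
$\lesssim N^{-2}\sum_{k\ne0}\lambda_c^{-2}\lesssim\ell^2$. Also
$R_c(r)\asymp\ell^2$ for $|r|\ge\sqrt N$, and
$1\lesssim R_c(r)\lesssim\ell^2$ for all $r\neq0$. Consequently
\[
\overline{1/R_c}-1/\overline{R_c}
=\overline{R_c}^{\,-2}\;\overline{(R_c-\overline{R_c})^2/R_c}
=O(\ell^{-4}),
\]
and Eq.~(\ref{window}) follows from Eq.~(\ref{sandwich}).

To locate the optimum, first take any sequence with $|t|\to\infty$. Let
$W=[N^{1/2},N^{3/4}]$. For $|r|\ge N^{3/4}$, Lemma~\ref{L2} and the
Cauchy--Schwarz inequality give
\[
\frac{\ell^2}{R_{pg}(r)}\lesssim\sum_{x\in W}\frac{\sigma(x)}{x^2}
\lesssim N^{-1/8}+\Prob(N^{3/8}\le|\zeta|\le N^{7/8}).
\]
This probability tends to zero. Indeed, $|\zeta|$ is stochastically
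decreasing in $t$, and at fixed $t$ the variable $y=\ln|\zeta|/\ell$ has
a limiting density $\propto e^{-ty}$ on $[0,1]$. Smaller separations
contribute $O(N^{-1/4})$ to $\G$. Hence $\ell^2\G\to0$, so maximizers
have bounded $t$. Comparing Eq.~(\ref{window}) at a maximizer with its
value at $t=0$ gives $t^2\lesssim(1+|t|\ln\ell)/\ell$, that is,
$t=O(\ell^{-1/2})$.
\end{proof}

The second term of Eq.~(\ref{window}) offers an explanation of the
exponent fitted in Ref.~\cite{OMMA}. The logarithmic slope of
$\ell(\ell-\ln\ell)$ with respect to $\ell$ is
$2+(\ln\ell-1)/(\ell-\ln\ell)$, which is about $2.19$ at $N=10^3$ and
$2.17$ at $N=10^4$. This comparison is only indicative, because the
$O(1)$ term matters at such sizes.

We can now drop the restriction to power laws, and even to random links.
Resistance minimization has been studied for adjustable weights on a
given graph~\cite{GBS} and for unit resistors without
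geometry~\cite{JW}. In the present geometry it has a sharp answer.

\begin{theorem}\label{T2}
Among all ways of adding at most $N$ links of conductance $1/|z|$ to the
ring, the largest pair-averaged conductance is
\[
\frac{\pi^2}{2\,[\ln N-\ln\ln N+O(1)]^2}.
\]
It is attained on average, to this accuracy, by random links with
$p(z)\propto1/|z|$ restricted to $|z|\ge\ln N$.
\end{theorem}

\begin{proof}
For the restricted law, $Z=2(\ell-\ln\ell)+O(1)$. The missing short
links would contribute only $O(k^2)$ to $\lambda_c$. So the estimate
$\lambda_c\asymp k^2+|k|/\ell$, the bound on $\rho_{1/2}$, and
Eqs.~(\ref{symbol}) and (\ref{meanR}) all remain valid, with $t=0$ and
this $Z$. They give the stated value, and some realization is at least
as good as the mean.

Conversely, take any placement, with $n_z$ links of offset $z$, and put
$c(z)=n_z/(N|z|)$. Use the optimal potential of $[c]$ for the pair
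$(0,r)$, translated by $A$, as a trial potential for $(A,A+r)$.
Averaging over $A$ bounds the pair-averaged conductance by
$\overline{1/R_c}$.

Let $M=\lfloor N/\ell\rfloor$, $\nu_n=\lambda_c(2\pi n/N)$ and
$a_n(r)=1-\cos(2\pi nr/N)$. We have $\sum_zc(z)|z|\le1$ and
$\sum_{n\ge1}(1-\cos2\pi nu)/n^2=\pi^2u(1-u)$ for $0\le u\le1$.
Therefore
\[
S\equiv\sum_{n=1}^M\frac{\nu_n}{n^2}
\le\frac{2\pi^2}N\left(1+\frac2\ell\right),
\]
whatever the link lengths. Since
$R_c(r)\ge(4/N)\sum_{n=1}^M a_n(r)/\nu_n$, the Cauchy--Schwarz inequality
yields
\[
\frac1{R_c(r)}\le\frac N4\,\frac{S(r)}{H(r)^2},\qquad
S(r)=\sum_{n=1}^M\frac{a_n(r)\nu_n}{n^2},\qquad
H(r)=\sum_{n=1}^M\frac{a_n(r)}n .
\]
For $|r|\ge\sqrt N$, keep only $n\ge N/|r|$ in $H$ and sum the cosines by
parts. This gives $H(r)\ge\ln M-\ln(N/|r|)-O(1)$, and so
\[
H(r)^{-2}\le(\ln M)^{-2}\left[1+C\ell^{-1}\ln(N/|r|)\right].
\]
Now $S(r)\le2S$, $\overline{S(r)}=SN/(N-1)$ and
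$\overline{\ln(N/|r|)}=O(1)$. Separations below $\sqrt N$ contribute
$O(N^{-1/2})$. Thus
$\overline{1/R_c}\le\pi^2[1+O(1/\ell)]/(2\ln^2M)$, as required.
\end{proof}

The unrestricted law $\alpha=1$ thus comes within a factor
$1+O(\ln\ell/\ell)$ of the best possible design. Next we find the size
dependence on the ring for other exponents.

\begin{theorem}\label{T3}
For $d=1$ and fixed $\alpha$ and $\delta$, the order of $\G$ is as given
in Table~\ref{table}.
\end{theorem}

\begin{table}[t]
\caption{Order of $\G$ on the ring, up to constant factors, with
$s=\alpha+\delta$ and $\ell=\ln N$.}
\label{table}
\begin{ruledtabular}
\begin{tabular}{llll}
\multicolumn{2}{c}{$0<\delta<1$}&\multicolumn{2}{c}{$1\le\delta<2$}\\
\hline
$\alpha<1-\delta$ & $N^{-\delta/2}$ &
 $\alpha=0$, $\delta=1$ & $N^{-1/2}\ell^{1/2}$\\
$\alpha=1-\delta$ & $N^{-\delta/2}\ell^{1/2}$ &
 $1<s<2$ & $N^{-(1-\alpha)/(3-s)}$\\
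$1-\delta<\alpha<1$ & $N^{-\delta(1-\alpha)/(1-\alpha+\delta)}$ &
 $\alpha=\delta=1$ & $\ell^{-2}$\\
$\alpha=1$ & $\ell^{-1}\ln\ell$ &
 $\delta>1$, $\alpha\in\{2-\delta,1\}$ & $N^{1-\delta}\ell^{-1}$\\
$1<\alpha<2-\delta$ & $1$ &
 $2-\delta<\alpha<1$ & $N^{1-\delta}$\\
$\alpha=2-\delta$ & $\ell^{-1}$ &
 $1<\alpha<3-\delta$ & $N^{2-s}$\\
$2-\delta<\alpha<2$ & $N^{2-s}$ &
 $s=3$ & $N^{-1}\ell^2$\\
 & & $s>3$ & $N^{-1}\ell$
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{proof}
Suppose first that $\delta\ge1$ or $1<\alpha<2$. By
Eqs.~(\ref{series}) and (\ref{sigma}),
\[
R_{pg}(r)\asymp
\begin{cases}
\min(|r|,\sqrt{N/\ell}), & \alpha=0,\ \delta=1,\\
\min(|r|,Z^{1/(3-s)}), & 1<s<2,\\
Z\ln(1+|r|/Z), & s=2,\\
\min(|r|,Z|r|^{s-2}), & 2<s<3,\\
|r|/\ln2|r|, & s=3,\\
|r|, & s>3.
\end{cases}
\]
Averaging the reciprocal gives the corresponding entries, provided that
Eq.~(\ref{annealed}) holds. We have shown that it does for $\delta\ge1$.

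For $\delta<1<\alpha<2$, assume that $\rho_q(z)\lesssim|z|^a$ for every
fixed $q$, where $\delta\le a\le1$. This is true for $a=1$. A multiple of
$|z|^{-a}$ is then admissible at each level, and Lemmas~\ref{L1} and
\ref{L2} give $\rho_q(z)\lesssim|z|^{\max(\alpha+a-2,0)}\ln2|z|$. We may
therefore replace $a$ by $\max\{\delta,\,a-(2-\alpha)/2\}$. After finitely
many steps $a=\delta$, so a multiple of $g$ is admissible and
Eq.~(\ref{annealed}) holds.

It remains to treat $\delta<1$ and $\alpha\le1$. Define a length $w$ by
\begin{equation}
w^2\sum_zc_w(z)=1,\qquad c_w(z)=\frac{p(z)}{|z|^\delta+w}.
\label{w}
\end{equation}
The left side increases with $w$. The solution tends to infinity with
$N$, and $w\le2N^{\delta/2}$ because $\sum_zc_w\ge1/(N^\delta+w)$.
Splitting the sum at $|z|=w^{1/\delta}$ shows that $\sum_zc_w$ has order
\[
N^{-\delta},\qquad N^{-\delta}\ell,\qquad
N^{\alpha-1}w^{(1-\alpha)/\delta-1},\qquad \frac{\ln w}{w\ell}
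\]
in the first four rows of the left half of the table, respectively. In
each of these rows the entry is thus of order $1/w$, and we must prove
$\G\asymp1/w$.

For the lower bound, note that
\[
\sum_{|z|\le w}c_w\le\frac1w\sum_{|z|\le w}p
\lesssim\frac1w\sum_{w<|z|\le w^{1/\delta}}p\lesssim\sum_{|z|>w}c_w ,
\]
so $\sum_{|z|>w}c_w\asymp w^{-2}$. Fix $b$ with $\max(s-1,0)<b<1$, and let
$w\le x\le N/2$. Since $|z|^sc_w(z)$ increases with $|z|$, we have
$\sum_{w<|z|\le x}c_w\lesssim(x/w)^b\,x\,c_w(x)$. Since $c_w$ decreases,
\[
\sigma_{c_w}(x)-1\gtrsim x^2\Big[x\,c_w(x)+\sum_{|z|>x}c_w\Big]
\gtrsim(x/w)^{2-b}.
\]
Lemma~\ref{L2} now gives $R_{\epsilon c_w}(r)\lesssim w\epsilon^{-\theta}$
uniformly in $r$ and $0<\epsilon\le1$, where $\theta=1/(2-b)<1$.

Put $\mu_q=\max\{1,\max_r\rho_q(r)/w\}$. The function
$1/[4\mu_{q/2}(|z|^\delta+w)]$ is admissible at level $q$. Taking
$\epsilon=q/(4\mu_{q/2})$ in the last estimate, we obtain
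\[
\mu_q\le C(\mu_{q/2}/q)^\theta
\]
with $C$ independent of $q$ and $N$. Iterate $n$ times from $q=1$ and use
$\mu_q\le N$:
\[
\ln\mu_1\le\sum_{j<n}\theta^j(\ln C+j\ln2)+\theta^n\ln N .
\]
Letting $n\to\infty$ shows that $\mu_1\lesssim1$. Hence $\G\gtrsim1/w$.

For the upper bound, take $A\ne B$ uniformly at random and an integer
$1\le m\le w$. If $|A-B|\ge m$, the trial potential
$\max(0,1-|x-A|/m)$ gives $G_{AB}\le2/m+Y_A$. Here $Y_A$ is the total
conductance of the added links with an end at distance less than $m$
from $A$. The same bound holds with $Y_B$. Let
$U_x^A=\min\{1,m\,g(\zeta_x)\}$ if the link of $x$ has such an end, and
$U_x^A=0$ otherwise. Then $G_{AB}>3/m$ forces both $\sum_xU_x^A\ge1$ and
$\sum_xU_x^B\ge1$. By Eq.~(\ref{w}),
\[
\E\sum_xU_x^A\le4m\sum_zp(z)\min\{1,w\,g(z)\}\le8m/w .
\]
Distinct links are independent. The mean number of links coming within
distance $m$ of both $A$ and $B$ is $O(m^2/N)$, and
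$\Prob(|A-B|<m)=O(m/N)$. Markov's inequality for the product of the two
sums therefore gives
\[
\Prob(G_{AB}>3/m)\le(8m/w)^2+O(m^2/N)\lesssim(m/w)^2 .
\]
Integrating this tail shows that the event $G_{AB}\le3$ contributes
$O(1/w)$ to $\G$. Its complement has probability $O(w^{-2})$, and
$G_{AB}$ is at most the degree of $A$, whose second moment is bounded. By
the Cauchy--Schwarz inequality, the complement also contributes $O(1/w)$.
\end{proof}

The first entry proves the prediction of Ref.~\cite{Korniss} and extends
it to $\alpha>0$. The third and fourth entries are not of mean-field
type. There the averaged network $[pg]$ has the much larger conductances
$N^{-(1-\alpha)/(3-s)}$ and $\ell^{-1/(2-\delta)}$. Averaging overrates
the short links, which conduct well but are too rare for the current to
reach them.

On the square lattice the corrections due to disorder are weaker, and the
leading constant is explicit for all $\alpha\le2$.

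\begin{theorem}\label{T4}
Let $d=2$ and $0<\delta<2$. For $\alpha\le2$,
\[
\frac1{\G}=\frac{\ln\xi}\pi+O(1),\qquad
\xi\asymp
\begin{cases}
L^{\delta/2}, & \alpha<2-\delta,\\
L^{\delta/2}(\ln L)^{-1/2}, & \alpha=2-\delta,\\
L^{(2-\alpha)/(4-s)}, & 2-\delta<\alpha<2,\\
(\ln L)^{1/(2-\delta)}, & \alpha=2.
\end{cases}
\]
For $2<\alpha<4-\delta$, $\alpha=4-\delta$ and $\alpha>4-\delta$, the
order of $\G$ is $1$, $1/\ln\ln L$ and $1/\ln L$, respectively.
\end{theorem}

\begin{proof}
The last sentence follows from Eqs.~(\ref{series})--(\ref{annealed}). For
$\alpha\le2$, define $\xi$ by $\sigma(\xi)=2$. Equation~(\ref{sigma})
gives the listed orders. It also gives
$\sigma(x)-1\lesssim(x/\xi)^{2-\delta}$ for $x\le\xi$, and the reverse
bound for $\xi\le x\le L$.

Both kernels $c$ in Eq.~(\ref{sandwich}) can be taken to be constant
multiples of $pg$. By Lemma~\ref{L2}, the modes $|k|\le1/\xi$ contribute
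$O(1)$ to $R_c(r)$. For the remaining modes,
$\lambda_c/\lambda_0=1+O((|k|\xi)^{\delta-2})$, so
\[
\frac2N\sum_{|k|>1/\xi}\frac1{\lambda_c}
=\frac2N\sum_{|k|>1/\xi}\frac1{\lambda_0}+O(1)=\frac{\ln\xi}\pi+O(1).
\]
By Parseval's identity, the corresponding cosine sum has mean square
$O(\xi^2/N)$ over $r$. Thus $R_c(r)=\pi^{-1}\ln\xi+O(1)$ outside a
fraction $O(\xi^2/N)$ of the separations. This fraction decays as a power
of $L$ and $1/R_c$ is bounded, so Eq.~(\ref{sandwich}) gives the result.
\end{proof}

For $\delta=1$, the conductance at $\alpha=2$ therefore vanishes as
$\pi/\ln\ln L$, whereas it stays bounded away from zero for each
$2<\alpha<3$. The maxima near $2.7$ and $2.5$ reported in
Ref.~\cite{OMMA} lie in this interval.

Finally we determine how the optimum depends on $\delta$. For $1<\delta<2$
and $2-\delta<\alpha<1$, define
\begin{align*}
\Lambda_n&=2^{2-\alpha}(1-\alpha)\int_0^{1/2}
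\frac{1-\cos2\pi nv}{v^{\alpha+\delta}}\,dv,\\
\Phi_\delta(\alpha)&=\frac14\int_0^1
\Big[\sum_{n\ge1}\frac{1-\cos2\pi nu}{\Lambda_n}\Big]^{-1}du .
\end{align*}
Since $\Lambda_n\asymp n^{s-1}$ and $s>2$, the series converges and
$\Phi_\delta(\alpha)>0$. Set $\Phi_\delta(\alpha)=0$ for all other
$\alpha\in[0,\infty]$.

\begin{theorem}\label{T5}
Let $0<\delta<2$, and let $\alpha_*\in[0,\infty]$ be any limit point of
$\alpha_{opt}$ as $L\to\infty$.

(i) If $d=\delta=1$, then $\alpha_*=1$.

(ii) If $d=1$ and $\delta<1$, or if $d=2$, then $d<\alpha_*<2d-\delta$.

(iii) If $d=1$ and $\delta>1$, then $N^{\delta-1}\G\to\Phi_\delta(\alpha)$
for each $\alpha$, and $\alpha_*$ maximizes $\Phi_\delta$. In particular
$2-\delta<\alpha_*<1$.

(iv) If $d\ge3$, then $\alpha_*>d$.
\end{theorem}

\begin{proof}
Part (i) is contained in Theorem~\ref{T1}. For the other parts, let
$\alpha$ vary with $L$ and tend to some $\alpha_0\in[0,\infty]$. If
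$\alpha_0\le d$, then $Z\to\infty$, and therefore $\sum_zpg\to0$.

(ii) If $\alpha_0\le d$, then $\sigma(x)\to1$ for each fixed $x$. If
$\alpha_0\ge2d-\delta$, the bound $p(z)\le(2/|z|)^\alpha$ and dominated
convergence give
\[
\limsup_{L\to\infty}\sigma(x)\lesssim\sum_z|z|^{-2d}\min(x^2,|z|^2).
\]
This is $O(x)$ for $d=1$ and $O(\ln2x)$ for $d=2$. In all these cases
$\sum_xx^{1-d}/\limsup\sigma(x)$ diverges, so Eqs.~(\ref{sandwich}) and
(\ref{series}) give $\G\to0$. By Theorems~\ref{T3} and \ref{T4}, any fixed
exponent in $(d,2d-\delta)$ does better.

(iii) It suffices to show that $N^{\delta-1}\G\to\Phi_\delta(\alpha_0)$.
Lemma~\ref{L2} gives $1/R_{pg}(r)\lesssim\sigma(|r|)/|r|$. Hence the
separations $|r|\le\epsilon N$ contribute to
$N^{\delta-1}\overline{1/R_{pg}}$ at most a constant times
\[
N^{\delta-2}\ell+\epsilon^{2-\delta}\,
\E F\!\left(\frac{|\zeta|}{\epsilon N}\right),\qquad
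F(v)=v^{-\delta}\int_0^1\min(u^2,v^2)\frac{du}u .
\]
The function $F$ is bounded and vanishes as $v\to0$. If $\alpha_0\ge1$,
then $|\zeta|/N\to0$ in probability, and $\epsilon=1$ gives the limit
zero.

If $\alpha_0<1$, the same bound shows that $|r|\le\epsilon N$ contributes
$O(\epsilon^{2-\delta})+o(1)$. For $|r|>\epsilon N$ we have
$N^{\delta-1}/R_{pg}\lesssim1/\epsilon$, because
$\sigma\le1+N^{2-\delta}$. It is therefore enough to find the limit of
$N^{1-\delta}R_c(\lfloor uN\rfloor)$ for fixed $0<u<1$.

Take $h=1/(|z|^\delta+4|z|)$, which is admissible. It obeys
$g/5\le h\le g$, and $h/g\to1$ as $|z|\to\infty$. For both $c=pg$ and
$c=ph$, convergence of Riemann sums gives
$N^\delta\lambda_c(2\pi n/N)\to\Lambda_n$, evaluated at $\alpha_0$. If
$\alpha_0+\delta\le2$, the series in $\Phi_\delta$ diverges, and Fatou's
lemma gives $N^{1-\delta}R_c\to\infty$. If $\alpha_0+\delta>2$,
Lemma~\ref{L2} supplies the uniform bound
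$N^\delta\lambda_c(2\pi n/N)\gtrsim n^{s-1}$ for $1\le n\le N/2$.
Dominated convergence then gives
\[
N^{1-\delta}R_c(\lfloor uN\rfloor)\to
4\sum_{n\ge1}\frac{1-\cos2\pi nu}{\Lambda_n}.
\]
In both cases the two sides of Eq.~(\ref{sandwich}), multiplied by
$N^{\delta-1}$, tend to $\Phi_\delta(\alpha_0)$.

(iv) Here $R_0\asymp1$. If $\alpha_0\le d$, then
$\lambda_{pg}\le\lambda_0+\epsilon$ with $\epsilon=4\sum_zpg\to0$, and
\[
R_0-R_{pg}\lesssim\frac1N\sum_{k\ne0}
\min(\lambda_0^{-1},\epsilon\lambda_0^{-2})\lesssim\sqrt\epsilon .
\]
Thus $\G\le\overline{1/R_0}+o(1)$, the value for the bare lattice. At
$\alpha=\infty$, on the other hand, $ph$ is a positive constant on
$|z|=2$. Then $\lambda_{ph}/\lambda_0-1\gtrsim1$ for $|k|\le1$, so
$\overline{R_0-R_{ph}}\gtrsim1$. Since $R_{ph}\le R_0\lesssim1$,
Eq.~(\ref{sandwich}) shows that $\G$ exceeds $\overline{1/R_0}$ by a
positive constant.
\end{proof}

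These results clarify the connection with navigation. According to
Eq.~(\ref{series}), the octaves of length act as resistors in series. For
$d=\delta=1$, a given share of the links lowers the resistance of an
octave to the same value at every large scale. Equal shares are then best,
and they produce $\ln N$ octaves, each with a resistance of order $\ln N$.
The same count gives Kleinberg's $\ln^2N$ delivery time~\cite{Kleinberg}.
When $\delta\ne1$ or $d>1$, the octaves are no longer equivalent, and equal
shares waste links. On the ring, the exponent $\alpha=1$ loses a factor of
order $\ell/\ln\ell$ for $0<\delta<1$ and of order $\ell$ for $1<\delta<2$.
In two dimensions, $\alpha=2$ loses a factor of order $\ln\ln L$. Such slow
growth is hard to detect in a simulation.

In conclusion, for $0<\delta<2$ the optimal exponents for flow and for
navigation coincide only on the ring under Pouillet's law. There the
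conductance is asymptotic to $\pi^2/(2\ln^2N)$, and no other arrangement of
$N$ links improves on this. Some questions remain open. We have not found
the order of $\G$ on the ring for $\delta<1$ and $\alpha\ge2$, a range that
lies outside the small-world regime and does not contain the optimum. In
cases (ii) and (iv) of Theorem~\ref{T5} we confine the optimum to an
interval without computing it, and in case (iii) we have not shown that the
maximizer of $\Phi_\delta$ is unique. The optimum for $\delta=0$ or
$\delta\ge2$ is not addressed here.

\end{document}
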